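\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,esint,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tail}{\mathrm{Tail}_{f'}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title{Sharp growth conditions for the regularity of nonlocal minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the convex growth functions for which minimizers of nonlocal functionals with measurable kernels are regular. Local boundedness requires no growth condition. Continuity is equivalent to a Dini-type condition. Bounded minimizers are all H\"older continuous if and only if the growth function dominates a power $t^p$, $p>1$, or fails to be doubling at infinity; in the second case they are of class $C^s$. The scale invariant H\"older estimate is equivalent to the $\nabla_2$ condition. The regularity results also cover weak solutions. They are derived from De Giorgi classes defined by comparison with barriers.
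\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how the regularity of minimizers of nonlocal functionals with measurable kernels depends on the growth function.

Fix $d\ge1$, $s\in(0,1)$, $\Lambda\ge1$ and an open set $\Omega\subset\Rd$. We consider
\begin{equation}\label{I}
\I_f(u)=(1-s)\iint_{(\Omega^c\times\Omega^c)^c}f\left(\frac{|u(x)-u(y)|}{|x-y|^s}\right)\frac{k(x,y)}{|x-y|^d}\,dy\,dx,
\end{equation}
where $k$ is measurable and
\begin{equation}\label{k}\tag{$k$}
k(x,y)=k(y,x),\qquad \Lambda^{-1}\le k(x,y)\le\Lambda .
\end{equation}
Here $f$ is a \emph{growth function}, that is, a convex, strictly increasing function $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$. We write $f'$ for its right derivative on $(0,\infty)$, and we put $f'=0$ on $(-\infty,0]$ and $(f')^{-1}(y)=\inf\{t>0:f'(t)\ge y\}\in[0,\infty]$. As in \cite{CKW22}, let
\[
\Tail(u;x_0,R)=R^s(f')^{-1}\left((1-s)R^s\int_{B_R(x_0)^c}f'\left(\frac{|u(y)|}{|y-x_0|^s}\right)\frac{dy}{|y-x_0|^{d+s}}\right).
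\]

Chaker, Kim and Weidner \cite[Theorem 1.1]{CKW22} proved a H\"older estimate for local minimizers of \eqref{I} under the assumption
\begin{equation}\label{pq}
pf(t)\le tf'(t)\le qf(t),\qquad 1<p\le q<\infty .
\end{equation}
They obtained local boundedness from the upper bound in \eqref{pq}, together with $f(t)\ge c_0t^p$, $sp<d$ and $q<dp/(d-sp)$. Byun, Kim and Ok \cite{BKO23} proved boundedness and H\"older continuity of weak solutions under \eqref{pq} alone.

We dispense with \eqref{pq}. The following four conditions will turn out to be the relevant ones:
\begin{align}
&\int_1^\infty (f')^{-1}\big(\eps f'(t)\big)\,\frac{dt}{t^2}=\infty&&\text{for every }\eps\in(0,1),\label{D}\tag{D}\\
&f(t)\ge c_0t^p\ \text{ for all }t\ge1,&&\text{for some }p>1,\ c_0>0,\label{P}\tag{$f\gtrsim t^p$}\\
&f'(2t)\le Qf'(t)\ \text{ for all }t\ge1,&&\text{for some }Q>1,\label{del}\tag{$\Delta_2^\infty$}\\
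&f'(\ell_0t)\ge2f'(t)\ \text{ for all }t>0,&&\text{for some }\ell_0>1.\label{nab}\tag{$\nabla_2$}
\end{align}
The last one is the usual $\nabla_2$ condition, expressed through $f'$. It follows from the lower bound in \eqref{pq}, with $\ell_0=\ell_0(p)$.

Our first theorem collects the regularity results. The space $V^{s,f}(\Omega|\Rd)$ of functions of finite energy and the modular $\Phi_{W^{s,f}}$ are introduced in Section \ref{sec:DG}.

\begin{theorem}[Local minimizers]\label{thm:main}
Let $0<s_0\le s<1$, let $f$ be a growth function and let $k$ satisfy \eqref{k}. Let $u\in V^{s,f}(\Omega|\Rd)$ be a local minimizer of \eqref{I}. Let $B_R=B_R(x_0)$ satisfy $\overline{B_R}\subset\Omega$, and let $\delta\in(0,1)$.
\begin{enumerate}[(i)]
\item We have $u\in L^\infty_{\rm loc}(\Omega)$ and, with $C=C(d,s_0,\Lambda,\delta)$,
\begin{equation}\label{bd}
\sup_{B_{R/4}}|u|\le\delta\,\Tail(2u;x_0,R)+C\fint_{B_R}|u|\,dx+CR^sf^{-1}\big(R^{-d}\Phi_{W^{s,f}(B_R)}(u)\big).
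\end{equation}
\item If \eqref{D} holds, then $u$ is continuous in $\Omega$.
\item If \eqref{del} and \eqref{P} hold, then $u\in C^\alpha_{\rm loc}(\Omega)$ for some $\alpha=\alpha(d,s,\Lambda,p,Q)>0$.
\item If \eqref{del} fails and $\Tail(4u;x_0,R)<\infty$, then $u\in C^s(\overline{B_{R/4}})$.
\item If \eqref{nab} holds, then there are $\alpha=\alpha(d,s_0,\Lambda,\ell_0)>0$ and $C=C(d,s_0,\Lambda,\ell_0,\delta)$ such that
\begin{equation}\label{hol}
R^\alpha[u]_{C^\alpha(\overline{B_{R/4}})}\le C\|u\|_{L^\infty(B_R)}+\delta\,\Tail(4u;x_0,R).
\end{equation}
\end{enumerate}
\end{theorem}

The second theorem shows that these conditions on $f$ cannot be weakened.

\begin{theorem}[Counterexamples]\label{thm:sharp}
Let $d\ge1$, $s\in(0,1)$, $\Omega=B_1$, and let $f$ be a growth function.
\begin{enumerate}[(i)]
\item If \eqref{D} fails, then for some $\Lambda$ and some $k$ satisfying \eqref{k} there is a local minimizer $u\in L^\infty(\Rd)$ that jumps across $\{x_1=0\}$.
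\item If \eqref{del} holds and \eqref{P} fails, then for some $\Lambda$ and some $k$ satisfying \eqref{k} there is a local minimizer $u\in L^\infty(\Rd)$ that is not H\"older continuous at $0$, with any exponent.
\item If \eqref{nab} fails, then for every $\Lambda>1$ there are $k$ satisfying \eqref{k} and local minimizers $u_n$ with $u_n/\|u_n\|_{L^\infty(\Rd)}\to\sign(x_1)$ a.e. For $d\ge2$ one can take $k\equiv1$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Fix $d$, $s$ and a growth function $f$. Consider the local minimizers $u\in L^\infty(\Rd)$ of \eqref{I}, for all $\Omega$, $\Lambda$ and $k$.
\begin{enumerate}[(i)]
\item They are all continuous if and only if \eqref{D} holds.
\item They are all locally H\"older continuous if and only if \eqref{P} holds or \eqref{del} fails.
\item They all satisfy $R^\alpha[u]_{C^\alpha(B_{R/4})}\le C\|u\|_{L^\infty(\Rd)}$ for $\overline{B_R}\subset\Omega$, with $\alpha,C>0$ depending only on $d,s,\Lambda,f$, if and only if \eqref{nab} holds.
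\end{enumerate}
\end{corollary}

We also treat the equation
\begin{equation}\label{eq}
(1-s)\,\mathrm{p.v.}\int_{\Rd}h\left(x,y,\frac{u(x)-u(y)}{|x-y|^s}\right)\frac{dy}{|x-y|^{d+s}}=0\quad\text{in }\Omega,
\end{equation}
where $h$ is a Borel function with
\begin{equation}\label{h}\tag{$h$}
h(x,y,0)=0,\qquad \Lambda^{-1}f'(|t|)\le\sign(t)\,h(x,y,t)\le\Lambda f'(|t|).
\end{equation}

\begin{theorem}[Weak solutions]\label{thm:weak}
If $h$ satisfies \eqref{h}, then all assertions of Theorem \ref{thm:main} hold for weak solutions to \eqref{eq}.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The estimates \eqref{bd} and \eqref{hol} are uniform as $s\to1$. Under \eqref{pq} the tails of $u$ and $4u$ are comparable. Thus \eqref{hol} contains the H\"older estimate of \cite{CKW22}, with an exponent independent of $q$.
\item Condition \eqref{D} fails for $f(t)=t\log(1+t)$. If $f'(t)=t^{1/(\log\log t)^b}$ for large $t$, with $b>0$, then \eqref{D} holds exactly when $b<1$. For these $b$, minimizers are continuous but need not be H\"older continuous.
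\item The proof of Theorem \ref{thm:main}(iv) also applies to $f(t)=t^p$ with $p\ge p_0(d,s,\Lambda)$. It gives $u\in C^s_{\rm loc}$ for measurable $k$, whereas Morrey's embedding gives the exponent $s-d/p$.
\item We do not claim uniformity as $s\to1$ in (ii)--(iv), and we do not know whether the finiteness of the tail in (iv) can be dropped. The kernels in Theorem \ref{thm:sharp}(i) and (ii) are not constant, so these two examples do not address the case $k\equiv1$.
\end{enumerate}
\end{remark}

Our method is to compare $u$ with Lipschitz barriers instead of using cut-off functions. The resulting Caccioppoli inequality needs neither hole filling nor an Euler--Lagrange equation, and hence no doubling. Part (iv) rests on the strict subadditivity of $r\mapsto r^s$. If $f'$ increases abruptly at some slope, a strong interaction at that slope can only be balanced by one of opposite sign at a much larger scale. For a bounded function this cannot be repeated indefinitely.

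Let us place the results in the literature. For local problems, \eqref{pq} goes back to Lieberman \cite{Lie91} and to Moscariello and Nania \cite{MN91}. Local boundedness without doubling has recently been studied in \cite{MNP26}, for systems with weakly differentiable coefficients and under a weaker upper growth condition.

In the nonlocal setting, the case $f(t)=t^p$ is due to Di Castro, Kuusi and Palatucci \cite{DKP16} and to Cozzi \cite{Coz17}. For Orlicz growth we mention, besides \cite{CKW22,BKO23}, the regularity results in \cite{FSV22}, the Harnack inequalities in \cite{CKW23,FZ23}, and Schleef's extension \cite{Sch26} to general interaction measures. These works all assume \eqref{pq}. We are not aware of earlier continuity results for \eqref{I} without doubling, or of necessary conditions on $f$.

Several of our tools have known origins. Truncation along a barrier appears in the work of Caffarelli, Chan and Vasseur \cite{CCV11}. The use of the interaction between upper and lower level sets comes from \cite{CCV11,Coz17}, and the passage to a slightly smaller order of differentiability is as in \cite{CKW22}. Comparison with the cones $|x|^s$ is familiar from the H\"older infinity Laplacian \cite{CLM12}. Theorem \ref{thm:sharp}(iii) uses the calibration of half-spaces from \cite{Cab20,Pag20}.

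\subsection*{Notation}
Suprema, infima and oscillations of measurable functions are essential ones. Throughout, $s\in[s_0,1)$ and $g=f'$. Unless stated otherwise, the positive constants $c,C$ depend only on $d$, $s_0$ and the constant $c_1$ of Definition \ref{def:DG}.

\subsection*{Outline}
Section \ref{sec:pre} contains preliminaries, and Section \ref{sec:DG} introduces the De Giorgi classes. Sections \ref{sec:hol} and \ref{sec:bd} give continuity and supremum estimates in these classes. Theorems \ref{thm:main}, \ref{thm:weak} and \ref{thm:sharp} are proved in Sections \ref{sec:min}, \ref{sec:weak} and \ref{sec:ex}, respectively.

\section{Preliminaries}\label{sec:pre}

\subsection{Auxiliary results on growth functions}
Convexity gives $f(t)\le tg(t)\le f(2t)$. Moreover, $g(t)<y$ if $0<t<g^{-1}(y)$, and $g(t)\ge y$ if $t>g^{-1}(y)$. For $\eps\in(0,1)$ set
\[
\chi_\eps(t)=g^{-1}(\eps g(t)),\qquad J_\eps(t_1,t_2)=\int_{t_1}^{t_2}\chi_\eps(t)\,\frac{dt}{t^2}.
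\]
The function $\chi_\eps$ is nondecreasing, and $\chi_\eps(t)\le t$.

\begin{lemma}\label{lem:g}
\begin{enumerate}[(a)]
\item If \eqref{D} fails, then \eqref{del} holds.
\item Assume \eqref{del} and let $\theta>0$. Then, with $C=C(Q,\eps,\theta)$,
\[
\log\frac{g(t_2)}{g(t_1)}\le C+\theta\log\frac{t_2}{t_1}+CJ_\eps(t_1,t_2)\quad\text{for }1\le t_1\le t_2 .
\]
\item We have $J_{1/2}(1,t)\le2+\log_2(g(t)/g(1))$ for $t\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $J_\eps(1,\infty)<\infty$, then $\chi_\eps(t)/t\le J_\eps(t,\infty)\to0$. For large $t$ we thus have $\chi_\eps(2t)<t$, and so $g(t)\ge\eps g(2t)$.

(b) Let $b=\eps^{-1/\theta}$ and $t\ge1$. Either $g(bt)\le b^\theta g(t)$, or $\chi_\eps(bt)\ge t$ and hence $J_\eps(bt,b^2t)\ge(b-1)/b^2$. By \eqref{del}, in both cases
\[
\log\frac{g(bt)}{g(t)}\le\theta\log b+CJ_\eps(bt,b^2t).
\]
Sum over $t=b^it_1$ with $b^{i+2}t_1\le t_2$, and use \eqref{del} on the remaining interval.

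(c) On the set $\{\tau:2^n<g(\tau)\le2^{n+1}\}$ we have $\chi_{1/2}(\tau)\le g^{-1}(2^n)\le\tau$. So this set contributes at most $1$ to the integral. At most $2+\log_2(g(t)/g(1))$ such sets meet $[1,t]$.
\end{proof}

\subsection{Functional inequalities}
We write
\[
Dv(x,y)=\frac{v(x)-v(y)}{|x-y|^s},\qquad d\mu=(1-s)\frac{dy\,dx}{|x-y|^d},\qquad d\nu=|x-y|^{s-s^2}d\mu .
\]
On $B_1\times B_1$ we have $\nu\le2\mu$, and $\nu(E\times B_1)\le C|E|$ for $E\subset B_1$. The first part of the next lemma is a Poincar\'e inequality of Bourgain, Brezis and Mironescu \cite{BBM02}. We include the short proof.

\begin{lemma}\label{lem:poin}
\begin{enumerate}[(a)]
\item If $U$ is bounded, open and convex, then
\[
\iint_{U\times U}|v(x)-v(y)|\,dy\,dx\le2(\operatorname{diam}U)^{d+s^2}\iint_{U\times U}|Dv|\,d\nu .
\]
\item Let $\beta=s_0^2/d$. If $w:B_1\to\R$ vanishes outside a set $A\subset B_{1/2}$ with $|A|\le c(d)$, then
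\[
\int_{B_1}|w|\,dx\le C|A|^\beta\iint_{B_1\times B_1}|Dw|\,d\nu .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Delta=\operatorname{diam}U$. Divide the segment from $x$ to $y$ into $n$ equal parts and change variables. The left-hand side is then at most
\[
n^{d+1}\iint_{U\times U}\one_{\{|x-y|\le\Delta/n\}}|v(x)-v(y)|\,dy\,dx .
\]
Multiply by $n^{s^2-2}$ and sum over $n\ge1$, using $\sum_nn^{s^2-2}\ge\frac1{2(1-s)}$ and $\sum_{n\le N}n^{d+s^2-1}\le N^{d+s^2}$.

(b) Tile $\Rd$ by cubes of volume $2|A|$. Those meeting $B_{1/2}$ lie in $B_1$, and $w$ vanishes on at least half of each. Apply (a) to each of them and sum.
\end{proof}

Since $t\le1+f(t)/f(1)$, a bound on $\iint_{B_1\times B_1}f(|Dv|)\,d\mu$ gives a bound on the $W^{s^2,1}(B_1)$ seminorm of $v$. We will use that bounded subsets of $W^{s^2,1}(B_1)$ are precompact in $L^1(B_1)$; see \cite[Theorem 7.1]{DNPV12}.

\section{De Giorgi classes}\label{sec:DG}

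Let $V^{s,f}(\Omega|\Rd)$ be the set of measurable $u:\Rd\to\R$ with $\iint_{(\Omega^c\times\Omega^c)^c}f(|Du|)\,d\mu<\infty$. Such functions are integrable on every ball contained in $\Omega$. We put $\Phi_{W^{s,f}(B)}(u)=\iint_{B\times B}f(|Du|)\,d\mu$.

In the proofs it is convenient to use the one-sided tail
\[
T(v;x_0,R)=(1-s)R^s\int_{B_R(x_0)^c}g\left(\frac{v(y)}{\varrho(y)^s}\right)\frac{dy}{\varrho(y)^{d+s}},\qquad\varrho(y)=|y-x_0|-\frac R2 .
\]
It depends only on $v_+$. Since $\varrho(y)=\dist(y,B_{R/2}(x_0))\ge|y-x_0|/2$, it has the following properties:
\begin{enumerate}[(T1)]
\item If $B_{\rho/2}(x_1)\subset B_{R/2}(x_0)$, then $T(v\one_{B_R(x_0)^c};x_1,\rho)\le(\rho/R)^sT(v;x_0,R)$.
\item If $\rho\le R$ and $v(y)\le t|y-x_0|^s$ outside $B_R(x_0)$, then $T(v\one_{B_R(x_0)^c};x_0,\rho)\le C(\rho/R)^sg(2t)$.
\item If $t>\Tail(2v;0,1)$, then $T(|v|;0,1)\le2^{d+1}g(t)$.
\end{enumerate}
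Without doubling, finite energy need not make the tail finite. The next two lemmas show that it does after a shift of the level.

\begin{lemma}\label{lem:force}
Let $B_R=B_R(x_0)$, $U\subset B_R^c$ and $h>0$. If $|B_R\cap\{u>\lambda-h\}|\le\frac12|B_{R/4}|$, then
\[
T((u-\lambda)\one_U;x_0,R)\le\frac{CR^{s-d}}h\iint_{B_R\times U}f(|Du|)\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $y\in U$ with $u(y)>\lambda$. The set $\{z\in B_R:|z-y|\le\varrho(y)\}$ contains a ball of radius $R/4$, and $u(z)\le\lambda-h$ on at least half of this ball. For such $z$,
\[
\frac{f(|Du(z,y)|)}{|z-y|^d}\ge\frac1{\varrho(y)^d}f\left(\frac{u(y)-\lambda+h}{\varrho(y)^s}\right)\ge\frac h{\varrho(y)^{d+s}}\,g\left(\frac{u(y)-\lambda}{\varrho(y)^s}\right).
\]
Integrate in $z$ and $y$.
\end{proof}

\begin{lemma}\label{lem:far}
Let $u\in V^{s,f}(B_1|\Rd)$ be bounded in $B_1$, and let $\lambda>\lim_{r\to0}\inf_{B_r}u$. Then $T((u-\lambda)\one_{B_1^c};0,\rho)=O(\rho^s)$ as $\rho\to0$.
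\end{lemma}

\begin{proof}
By (T1), it suffices to show that this tail is finite for one radius $\rho=2r$. Choose $h>0$ with $\lambda-2h>\lim_{r\to0}\inf_{B_r}u$. Put $\lambda_1=\max\{\lambda,\sup_{B_1}u\}+1$, $N=4(\lambda_1-\lambda)/s$ and $r=h/(4(N+h))$. Let $|y|\ge1$.

If $u(y)-\lambda\ge N|y|$, then
\[
\frac{u(y)-\lambda_1}{u(y)-\lambda}\ge1-\frac s{4|y|}\ge\left(\frac{|y|-1/2}{|y|-r}\right)^s .
\]
So these $y$ contribute at most $T(u-\lambda_1;0,1)$, which is finite by Lemma \ref{lem:force}.

Next, pick $z\in B_r$ with $u(z)<\lambda-2h$ and $\int f(|Du(z,y)|)|z-y|^{-d}dy<\infty$. If $0<u(y)-\lambda<N|y|$, then
\[
\frac{u(y)-u(z)}{u(y)-\lambda+h}\ge1+\frac{4r}{|y|}\ge\left(\frac{|y-z|}{|y|-r}\right)^s .
\]
Hence $h(|y|-r)^{-s}g\big((u(y)-\lambda)/(|y|-r)^s\big)\le f(|Du(z,y)|)$, and these $y$ also give a finite contribution.
\end{proof}

\begin{definition}\label{def:DG}
Let $c_1\ge1$ and $\kappa\ge0$. A function $u\in V^{s,f}(\Omega|\Rd)$ belongs to $G_+(\Omega;c_1,\kappa)$ if the following holds. For every ball $B=B_R(x_0)\subset\Omega$ and every Lipschitz function $\psi$ on $B$ with $u\le\psi$ a.e.\ in $B\setminus B_{R/2}(x_0)$, the function $w=(u-\psi)_+$ and the set $A=B\cap\{w>0\}$ satisfy
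\begin{equation}\label{DG}
\begin{split}
&\iint_{B\times B}|Dw|\,g\left(\frac{|Du|-|D\psi|}2\right)d\mu+\int_AwF^-\,dx\\
&\qquad\le c_1\iint_{A\times B}f(|D\psi|)\,d\mu+c_1\int_Aw\,(F^++\kappa)\,dx,
\end{split}
\end{equation}
where
\[
F^\pm(x)=(1-s)\int_{B^c}g\left(\frac{\pm(u(y)-\psi(x))}{|x-y|^s}\right)\frac{dy}{|x-y|^{d+s}} .
\]
We write $u\in G(\Omega;c_1)$ if both $u$ and $-u$ belong to $G_+(\Omega;c_1,0)$.
\end{definition}

The rescaling $u\mapsto R^{-s}u(x_0+R\,\cdot)$ preserves $f$ and $c_1$, turns $T(u;x_0,R)$ into the tail on the unit ball, and replaces $\kappa$ by $R^s\kappa$. We state our estimates on $B_1$ and apply them on other balls through this rescaling.

If $B=B_1$ and $\psi$ is $L$-Lipschitz, then $|D\psi|\le2L(|x-y|/2)^{1-s}$. Thus $f(|D\psi|)\le(|x-y|/2)^{1-s}f(2L)$, and \eqref{DG} gives
\begin{equation}\label{DG2}
\iint_{B_1\times B_1}|Dw|\,g\left(\frac{|Du|}2-L\right)d\mu\le CLg(2L)|A|+c_1\big(\kappa+T(u-\inf\psi;0,1)\big)\int_Aw\,dx .
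\end{equation}
This yields a De Giorgi lemma whose constants do not depend on $f$.

\begin{lemma}\label{lem:DG}
There is $c_*=c_*(d,s_0,c_1)>0$ with the following property. Let $u\in G_+(B_1;c_1,\kappa)$, $\lambda\in\R$, $L>0$, $K\ge1$ and $\delta\in(0,1]$. Assume that
\[
u\le\lambda+L\ \text{ in }B_1,\qquad\kappa+T(u-\lambda;0,1)\le Kg(L),\qquad|B_{1/4}\cap\{u>\lambda\}|\le c_*(\delta/K)^{1/\beta}.
\]
Then $u\le\lambda+\delta L$ in $B_{1/8}$.
\end{lemma}

\begin{proof}
For $b\ge0$ use the $8L$-Lipschitz barrier $\psi_b=\lambda+b+L\min\{1,(8|x|-1)_+\}$. The corresponding sets $A_b$ lie in $B_{1/4}\cap\{u>\lambda\}$. Put $Y(b)=\int w_b\,dx$. Where $|Dw_b|\ge64L$ we have $|Du|/2-8L\ge16L$. Hence, by \eqref{DG2},
\[
\iint|Dw_b|\,d\nu\le128L\,\nu(A_b\times B_1)+\frac2{g(16L)}\iint|Dw_b|\,g\left(\frac{|Du|}2-8L\right)d\mu\le CL|A_b|+CKY(b),
\]
where the integrals are over $B_1\times B_1$. For small $c_*$, Lemma \ref{lem:poin}(b) allows us to absorb the last term, and we get $Y(b)\le CL|A_b|^{1+\beta}$.

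Since $Y'(b)=-|A_b|$ a.e., we have $(Y^{\beta/(1+\beta)})'\le-cL^{-1/(1+\beta)}$ as long as $Y>0$. Therefore $Y(b)=0$ for some $b\le CL|A_0|^\beta\le\delta L$.
\end{proof}

\section{Continuity and H\"older estimates}\label{sec:hol}

We begin with a growth lemma. Its first part holds for every $f$, and its second part is uniform in $s$.

\begin{theorem}\label{thm:growth}
Let $-u\in G_+(B_1;c_1,0)$ and $H>0$. Assume that $u\ge0$ in $B_1$ and $|B_{1/4}\cap\{u\ge H\}|\ge\frac12|B_{1/4}|$. Put $\Theta=T((H-u)\one_{\{u<0\}};0,1)$.
\begin{enumerate}[(a)]
\item There is $\eps=\eps(d,s,c_1)\in(0,1)$ such that $\Theta\le\eps g(H/8)$ implies $u\ge\chi_\eps(H/8)/36$ in $B_{1/8}$.
\item Under \eqref{nab}, there is $\delta=\delta(d,s_0,c_1,\ell_0)\in(0,1)$ such that $\Theta\le g(\delta H)$ implies $u\ge\delta H$ in $B_{1/8}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $B'=B_{1/4}$. For $0<\lambda\le H$ we have $T(\lambda-u;0,1)\le Cg(2\lambda)+\Theta$. Applying \eqref{DG2} to $-u$ with $\psi=-\lambda\min\{1,(2-4|x|)_+\}$, we obtain
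\begin{equation}\label{en}
\iint_{B'\times B'}|D(\lambda-u)_+|\,g\left(\frac{|Du|}2-4\lambda\right)d\mu\le C\lambda\big(g(8\lambda)+\Theta\big).
\end{equation}

(a) Let $\lambda=\chi_\eps(H/8)/9\le H/72$. We may assume $\lambda>0$, so that $g(8\lambda)<\eps g(H/8)\le g(10\lambda)$. If $x,y\in B'$, $u(x)<\lambda/2$ and $u(y)\ge H$, then the integrand in \eqref{en} is at least $\frac\lambda2g(H/8)$. Hence $|B'\cap\{u<\lambda/2\}|\le C\eps/(1-s)$. For small $\eps$ we can apply Lemma \ref{lem:DG} to $-u$ at the level $-\lambda/2$, with $L=10\lambda$, $K=C$ and $\delta=1/40$. It gives $u\ge\lambda/4$ in $B_{1/8}$.

(b) Let $j,n\in\mathbb N$ be chosen below. Put $N=32\ell_0^j$, $\lambda_i=(4N)^{-i}H$ and $\delta=(4N)^{-n}/4$. By \eqref{nab}, $g(N\lambda/2-4\lambda)\ge2^jg(8\lambda)$. So \eqref{en} gives
\begin{equation}\label{en2}
\iint_{(B'\times B')\cap\{|Du|\ge N\lambda_i\}}|D(\lambda_i-u)_+|\,d\mu\le C2^{-j}\lambda_i,\qquad0\le i\le n .
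\end{equation}
Each point lies in at most two of the sets $S_i=B'\cap\{\lambda_{i+1}/2\le u<\lambda_i\}$. Fix $i<n$ with $|S_i|\le2|B'|/n$, and put $v=\min\{(\lambda_i-u)_+,\lambda_i/2\}$.

Consider the pairs $x,y\in B'$ with $v(x)>v(y)$. They satisfy $u(x)<\lambda_i$ and $u(y)>\lambda_i/2$. We estimate their contribution to $\iint|Dv|\,d\nu$ in three cases.
\begin{itemize}
\item The pairs with $|Du|\ge N\lambda_i$ contribute at most $C2^{-j}\lambda_i$, by \eqref{en2}.
\item The pairs with $|Du|<N\lambda_i$ and $x\in S_i$ contribute at most $CN\lambda_i/n$.
\item If $u(x)<\lambda_{i+1}/2$, then $|Du|\ge\lambda_i/4=N\lambda_{i+1}$ and $|Dv|\le4N|D(\lambda_{i+1}-u)_+|$. By \eqref{en2} with $i+1$, these pairs contribute at most $C2^{-j}\lambda_i$.
\end{itemize}
Since $v=0$ on half of $B'$, Lemma \ref{lem:poin}(a) yields $|B'\cap\{u<\lambda_i/2\}|\le C(2^{-j}+N/n)$. Choose first $j$ and then $n$ large. Lemma \ref{lem:DG}, applied to $-u$ at the level $-\lambda_i/2$ with $L=\lambda_i$, gives $u\ge\lambda_i/4\ge\delta H$ in $B_{1/8}$.
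\end{proof}

In the rest of this section, $u\in G(B_1;c_1)$ is bounded in $B_1$, and
\[
S=\|u\|_{L^\infty(B_1)}>0,\qquad\Gamma=T(|u|+2S;0,1)\in[0,\infty].
\]

\begin{theorem}\label{thm:osc}
\begin{enumerate}[(a)]
\item If \eqref{D} holds, then $\operatorname{osc}_{B_r}u\to0$ as $r\to0$.
\item If \eqref{del} and \eqref{P} hold, then $u\in C^\alpha(\overline{B_{1/4}})$ with $\alpha=\alpha(d,s,c_1,p,Q)>0$.
\item Let \eqref{nab} hold, and let $t_0\ge8S$ satisfy $g(t_0)\ge\Gamma$. Then $[u]_{C^{s_0\vartheta}(\overline{B_{1/4}})}\le CS^{1-\vartheta}t_0^\vartheta$, where $\vartheta=\vartheta(d,s_0,c_1,\ell_0)\in(0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $x_0\in\overline{B_{1/4}}$ and let $\omega(r)$ be the oscillation of $u$ on $B_r(x_0)\cap B_1$. For $t\ge8S$, let $W(t)\le2S$ be the smallest number $W\ge0$ such that
\[
\omega(r)\le\max\{W,tr^s\}\quad\text{for all }r>0 .
\]
The function $W$ is nonincreasing. We estimate its decay.

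Suppose $W=W(t)>0$ and put $R=(W/t)^{1/s}\le1/4$. Every $r$ with $\omega(r)>tr^s$ is smaller than $R$, and therefore $\omega(R)=W$. Let $\lambda$ be the midpoint of $m=\inf_{B_R(x_0)}u$ and $M=\sup_{B_R(x_0)}u$. Assume that
\begin{equation}\label{farcond}
T(|u-\lambda|\one_{B_1^c};x_0,\rho)\le(\rho/R)^sg(t)\quad\text{for }0<\rho\le R .
\end{equation}
By (T1), this is the case if $\Gamma\le g(t)$. For a.e.\ $y\in B_1\setminus B_R(x_0)$ we have $|u(y)-\lambda|\le t|y-x_0|^s$. Let $K\ge1$ and define $\rho$ by $\rho^s=W/(16Kt)$. Then (T2) and \eqref{farcond} give
\[
T(|u-\lambda|\one_{B_R(x_0)^c};x_0,\rho)\le CK^{-1}g(2t).
\]
One of the functions $u-m$ and $M-u$ is at least $H=W/2$ on half of $B_{\rho/4}(x_0)$. We apply Theorem \ref{thm:growth} to it on $B_\rho(x_0)$. After rescaling, $H/8$ becomes $Kt$. If $K$ is large enough, the condition on $\Theta$ holds, and we obtain
\[
\omega(\rho/8)\le\left(1-\frac{\chi_\eps(Kt)}{576Kt}\right)W,\qquad\text{and under \eqref{nab}}\quad\omega(\rho/8)\le\left(1-\frac\delta2\right)W .
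\]
Here $K=K(d,s,c_1)$ in the first inequality and $K=K(d,s_0,c_1,\ell_0)$ in the second. For $r\ge\rho/8$ we have $\omega(r)\le\max\{W,tr^s\}\le128Ktr^s$. So both bounds also hold for $W(128Kt)$.

Suppose that \eqref{farcond} holds for all $t\ge t_0$. Take logarithms in the first bound and integrate against $dt/t$. By monotonicity of $W$, this yields
\begin{equation}\label{wiener}
W(128t)\le2S\exp\big(-cJ_\eps(Kt_0,t)\big)\quad\text{for }t\ge Kt_0,\qquad c=c(d,s,c_1).
\end{equation}

(a) Take $x_0=0$ and suppose that $m_0=\lim_{r\to0}\inf_{B_r}u$ is smaller than $M_0=\lim_{r\to0}\sup_{B_r}u$. Then $W(t)\ge M_0-m_0$ for all $t$. As $t\to\infty$, we have $R\to0$ and $\lambda\to(m_0+M_0)/2$. Lemma \ref{lem:far}, applied to $u$ and $-u$, shows that the left-hand side of \eqref{farcond} is $O(\rho^s)$, uniformly for large $t$. Hence \eqref{farcond} holds for large $t$, and \eqref{wiener} contradicts \eqref{D}.

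For (b) and (c) we use the following observation. If $W(t)\le C_0S(t/t_0)^{-\gamma}$ for $t\ge t_0$, with $C_0\ge2$ and $\gamma>0$, then
\begin{equation}\label{interp}
\omega(r)\le C_0S^{1-\vartheta}(t_0r^s)^\vartheta,\qquad\vartheta=\frac\gamma{1+\gamma}.
\end{equation}
This is trivial if $t_0r^s>S$. Otherwise, choose $t=t_0(S/(t_0r^s))^{1-\vartheta}$.

(b) By Lemma \ref{lem:force}, $T(|u|-S-1;0,1)<\infty$. Since $g(2t)\le g(2)+Qg(t)$, it follows that $\Gamma<\infty$. As $g(t)\ge c_0t^{p-1}$ for $t\ge1$, there is $t_0\ge\max\{1,8S\}$ with $g(t_0)\ge\Gamma$. Lemma \ref{lem:g}(b) with $\theta=(p-1)/2$ gives $J_\eps(Kt_0,t)\ge c'\log t-C'$, where $c'=c'(\eps,p,Q)>0$ and $C'$ does not depend on $t$ or $x_0$. Now use \eqref{wiener} and \eqref{interp}.

(c) Iterating $W(128Kt)\le(1-\delta/2)W(t)$ gives $W(t)\le4S(t/t_0)^{-\gamma}$ with $\gamma=\gamma(d,s_0,c_1,\ell_0)>0$. Again \eqref{interp} applies.
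\end{proof}

We turn to growth functions that are not doubling. The following density estimate will be used twice.

\begin{lemma}\label{lem:dens}
Let $u$ be continuous, $B_\rho(x)\subset B_{1/2}$, $g(t)\ge\Gamma$ and $0<h\le\min\{S,t\rho^s\}$. If $u(y)-u(x)\le t\max\{|y-x|,\rho\}^s$ for all $y\in B_1$, then
\[
|B_\rho(x)\cap\{u>u(x)-h\}|\ge c\left(\frac h{t\rho^s}\right)^{1/\beta}\rho^d .
\]
\end{lemma}

\begin{proof}
Let $\lambda=u(x)-h$. By (T1) and (T2), $T(u-\lambda;x,\rho)\le Cg(4t)$. If the claim failed, Lemma \ref{lem:DG} on $B_\rho(x)$, with $L=4t$ and $\delta=h/(8t\rho^s)$, would give $u(x)\le\lambda+h/2$.
\end{proof}

\begin{theorem}\label{thm:Cs}
There are $\eta\in(0,1/6]$ and $A_0>1$, depending only on $d$, $s$ and $c_1$, with the following property. If $u$ is continuous on $\overline{B_1}$ and
\begin{equation}\label{jump}
t\ge A_0S,\qquad g((1-2\eta)t)\ge\Gamma,\qquad g((1-\eta)t)\ge A_0\,g((1-2\eta)t),
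\end{equation}
then $[u]_{C^s(\overline{B_{1/4}})}\le t$.
\end{theorem}

\begin{proof}
In this proof $c,C$ depend on $d,s,c_1$, while $c_\eta,C_\eta$ may also depend on $K$ and $\eta$. We choose the constants $K,\eta,M,A_0$ in this order. Let $K\ge8$ be so large that $K^s\ge16$ and
\begin{equation}\label{shift}
(\varrho+v)^s\le\varrho^s+v^s/32\quad\text{for }0\le v\le4\varrho/K .
\end{equation}
One more lower bound on $K$, independent of $\eta$, is imposed in Step 4. By strict subadditivity of $v\mapsto v^s$, we can choose $\eta$ such that
\begin{equation}\label{sub}
(1+v)^s-1\le(1-3\eta)v^s\ \text{ on }[0,K],\qquad(1+v)^s<(1-3\eta)(1+v^s)\ \text{ on }[1/K,3K].
\end{equation}
Put $\tau=(1-2\eta)t$, $\tau_1=(1-3\eta)t\ge t/2$ and $a=g(\tau)$. Let $\hat g(v)=g(\min\{v,t\})$ for $v>\tau$ and $\hat g(v)=0$ otherwise. Then $\hat g$ is nondecreasing, $\hat g\le g$, and $g\le a+\hat g$ on $(-\infty,t]$.

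\emph{Step 1: the largest scale with slope $t$.} Suppose that $[u]_{C^s(\overline{B_{1/4}})}>t$. Maximize $\ell-\frac12\dist(z,B_{1/4})$ over the compact set of triples $(y,z,\ell)$ with
\[
y,z\in\overline{B_1},\qquad|y-z|\le\ell,\qquad t\ell^s\le|u(y)-u(z)| .
\]
The maximum is positive. Let it be attained at $(\bar y,\bar z,r)$. Then $\dist(\bar z,B_{1/4})<2r$ and, after changing the sign of $u$ if necessary, $u(\bar y)-u(\bar z)=tr^s$. With $r(z)=r+\frac12|z-\bar z|$, maximality gives
\begin{equation}\label{H}
|u(y)-u(z)|\le t\max\{|y-z|,r(z)\}^s\quad\text{for all }y,z\in\overline{B_1}.
\end{equation}

We call $(x,\ell,\rho)$ a \emph{configuration for $u$} if the following three conditions hold:
\begin{enumerate}[(C1)]
\item $r(x)\le\ell$ and $0<\rho\le\ell/K$;
\item $u(z)\ge u(x)-\tau_1|z-x|^s$ for $z\in B_{K\ell}(x)$, and $u(y_0)\ge u(x)+t\ell^s/4$ for some $y_0\in\overline{B_1}$ with $|y_0-x|\le\ell$;
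\item $\displaystyle\rho^s\int_{B_1\setminus B_\rho(x)}\hat g\left(\frac{u(y)-u(x)-2t\rho^s}{|y-x|^s}\right)\frac{dy}{|y-x|^{d+s}}\ge Ma$.
\end{enumerate}
For a configuration we have $\dist(x,B_{1/4})\le4\ell$ and $\ell^s\le8S/t\le8/A_0$. We take $A_0\ge320K$, so that all small balls used below lie in $B_{1/2}$.

We will show that a configuration exists, and that each configuration for $\pm u$ produces one for $\mp u$ with $\ell$ at least doubled. This contradicts the bound on $\ell$.

\emph{Step 2: the first configuration.} Take $x=\bar z$, $\ell=r$ and $y_0=\bar y$. By \eqref{H}, $u(\bar y)-u(z)\le t(r+|z-x|)^s$. Together with \eqref{sub}, this gives (C2).

Let $\epsilon=\eta/3$. By \eqref{H}, Lemma \ref{lem:dens} applies on $B_{\epsilon r}(\bar y)$ with $(2/\epsilon)^st$ in place of $t$. So the set
\[
E_0=B_{\epsilon r}(\bar y)\cap\{u>u(\bar y)-\epsilon tr^s\}
\]
has measure at least $c_\eta r^d$. Choose $\rho$, a small multiple of $r$ depending on $K$ and $\eta$, such that $\rho\le r/K$, $2\rho^s\le\epsilon r^s$ and $|B_\rho|\le|E_0|/2$. On $E_0$ the argument of $\hat g$ in (C3) is at least $\frac{1-2\epsilon}{1+\epsilon}t\ge(1-\eta)t$. By \eqref{jump}, the left-hand side of (C3) is at least $c_\eta A_0a$. Thus (C3) holds if $A_0\ge M/c_\eta$.

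\emph{Step 3: a strong interaction of opposite sign.} Let $(x,\ell,\rho)$ be a configuration for $u$. For $y\in B_1\setminus B_{K\ell}(x)$ put
\[
\sigma(y)=\frac{u(y_0)-t\ell^s/8-u(y)}{|y-y_0|^s},\qquad E=\{y\in B_1\setminus B_{K\ell}(x):\sigma(y)>\tau\}.
\]
Since $r(y_0)\le2\ell$, \eqref{H} gives $\sigma\le t$. We claim that, for a suitable $M$,
\begin{equation}\label{opp}
\rho^sX\ge c_2Ma,\qquad\text{where }X=\int_E\hat g(\sigma(y))\frac{dy}{|y-y_0|^{d+s}}\ \text{ and }\ c_2=c_2(d,s,c_1)>0 .
\end{equation}

Let $b=\eta t(\rho/2)^s$ and
\[
\psi(z)=u(x)+\min\{b/2,\ b-\tau|z-x|^s\}.
\]
Then $|D\psi|\le\tau$, the Lipschitz constant of $\psi$ is at most $C_\eta t\rho^{s-1}$, and $\psi\le u(x)+t\rho^s$. By (C2), $\psi\le u$ in $B_{K\ell}(x)\setminus B_{\rho/2}(x)$. We use \eqref{DG} for $-u$ and $-\psi$ on $B=B_\rho(x)$, so that $w=(\psi-u)_+$.

We have $\psi=u(x)+b/2$ on $B_{\rho_0}(x)$, where $\tau\rho_0^s=b/2$. By (C2) and \eqref{H}, $u(x)-u(y)\le t|y-x|^s$ in $B_1$. Lemma \ref{lem:dens} for $-u$ on $B_{\rho_0}(x)$, with $h=b/4$, therefore gives $\int_Bw\ge c_\eta t\rho^{d+s}$. Since $f(|D\psi|)\le a|D\psi|$, we get
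\begin{equation}\label{s1}
\iint_{B\times B}f(|D\psi|)\,d\mu\le C_\eta at\rho^d\le C_\eta a\rho^{-s}\int_Bw .
\end{equation}

Let $z\in B_{\rho/2}(x)$. For $y\notin B$ we have $|y-z|^s\le|y-x|^s+\rho^s$. So if $u(y)-u(x)-2t\rho^s\ge v|y-x|^s$ with $0\le v\le t$, then $u(y)-\psi(z)\ge v|y-z|^s$. Hence (C3) gives
\begin{equation}\label{s2}
F^-(z)=(1-s)\int_{B^c}g\left(\frac{u(y)-\psi(z)}{|y-z|^s}\right)\frac{dy}{|y-z|^{d+s}}\ge cMa\rho^{-s}.
\end{equation}
To estimate $F^+(z)$, we bound $\psi(z)-u(y)$ in three regions.
\begin{itemize}
\item If $y\in B_{K\ell}(x)\setminus B$, then $\psi(z)-u(y)\le\psi(z)-\psi(y)\le\tau|y-z|^s$.
\item If $y\in B_1\setminus B_{K\ell}(x)$, then \eqref{shift} gives $|y-y_0|^s\le|y-z|^s+\ell^s/16$. Moreover, $\psi(z)\le u(y_0)-3t\ell^s/16$. Hence $\psi(z)-u(y)\le\sigma(y)|y-y_0|^s-t\ell^s/16\le\sigma(y)_+|y-z|^s$.
\item If $y\notin B_1$, then $\psi(z)-u(y)\le S+|u(y)|$. These $y$ contribute at most $\Gamma\le a$.
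\end{itemize}
It follows that $F^+(z)\le Ca\rho^{-s}+CX$. Insert this bound, \eqref{s1} and \eqref{s2} into \eqref{DG}, and divide by $\int_Bw$. We obtain $cMa\le C_\eta a+C\rho^sX$. This proves \eqref{opp} if $M$ is a large multiple of $C_\eta$.

\emph{Step 4: the next configuration.} By \eqref{opp}, $E$ is not empty. Let $\ell'=\dist(y_0,E)\ge(K-1)\ell$, attained at $z_0\in\overline E$. Then $u(y_0)-u(z_0)\ge\tau\ell'^s$, so $\ell'^s\le4S/t$. Also $r(z_0)\le2\ell+\ell'/2\le\ell'$.

Let $x'$ maximize $u(z)-\tau_1|z-y_0|^s$ over $|z-y_0|\le3K\ell'$, and put $v=|x'-y_0|$. Then $u(x')\ge u(y_0)+\tau_1v^s$. If $v>\ell'/K$, then \eqref{sub} gives
\[
u(x')-u(z_0)\ge\tau_1(v^s+\ell'^s)>t(v+\ell')^s,
\]
which contradicts \eqref{H}. Hence $v\le\ell'/K$.

We check that $(x',2\ell',\rho')$, with $\rho'^s=\ell^s/16$, is a configuration for $-u$. Condition (C1) holds because $r(x')\le\ell'$ and $\rho'\le\ell\le2\ell'/K$. By maximality, $u(z)\le u(x')+\tau_1|z-x'|^s$ in $B_{2K\ell'}(x')$. Moreover, $|z_0-x'|\le2\ell'$ and $u(x')-u(z_0)\ge t(2\ell')^s/4$. This is (C2).

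Finally, let $y\in E$. Then $\rho'\le|y-x'|\le2|y-y_0|$. By \eqref{shift} and $\sigma\le t\le2\tau_1$,
\[
u(x')-u(y)-2t\rho'^s\ge\sigma(y)|y-y_0|^s+\tau_1v^s\ge\sigma(y)|y-x'|^s .
\]
By \eqref{opp}, the left-hand side of (C3) for the new triple is at least
\[
2^{-d-s}\rho'^sX\ge2^{-d-s-4}K^sc_2Ma .
\]
So (C3) holds if $K^s\ge2^{d+s+4}/c_2$. This is the last condition on $K$, and the proof is complete.
\end{proof}

\section{Local boundedness}\label{sec:bd}

Here we prove an a priori estimate for functions that are already known to be bounded from above. That assumption is removed for minimizers in Section \ref{sec:min}.

\begin{theorem}\label{thm:bd}
Let $u\in G_+(B_1;c_1,\kappa)$ be bounded from above in $B_1$. Assume that $\kappa+T(u;0,1)\le Kg(L_1)$ for some $K\ge1$ and $L_1>0$. Then, for $\delta\in(0,1)$ and with $C=C(d,s_0,c_1,K,\delta)$,
\begin{equation}\label{apriori}
\sup_{B_{1/4}}u\le\delta L_1+CL,\qquad L=\int_{B_1}|u|\,dx+f^{-1}\big(\Phi_{W^{s,f}(B_1)}(u)\big).
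\end{equation}
\end{theorem}

\begin{proof}
We may assume $L>0$. Let $M(r)=\sup_{B_r}u_+$, let $1/4\le r<r'\le1/2$ and $x_1\in B_r$, and write $\rho=r'-r$. With $N\ge1$ to be chosen, put
\[
H=\max\{M(r'),L_1,N\rho^{-d}L\},\qquad h=\delta H/8 .
\]
By Chebyshev's inequality, $|B_\rho(x_1)\cap\{u>h\}|\le8\rho^d/(\delta N)$. If $N$ is large, Lemma \ref{lem:force} gives
\[
T((u-2h)\one_{B_1};x_1,\rho)\le C\rho^{-d}\frac{f(L)}h\le\frac C{\delta N}\,g(L)\le g(L).
\]
Together with (T1), this yields $\rho^s\kappa+T(u-2h;x_1,\rho)\le(K+1)g(H/\rho^s)$. For $N=N(d,s_0,c_1,K,\delta)$ large, Lemma \ref{lem:DG} on $B_\rho(x_1)$ gives $u\le2h+\delta H/4=\delta H/2$ in $B_{\rho/8}(x_1)$. Thus
\[
M(r)\le\tfrac12M(r')+\tfrac\delta2L_1+N(r'-r)^{-d}L .
\]
Iterate this along the radii $r_j=\frac12-\frac14(3/4)^{j/d}$, using $M(1/2)<\infty$.
\end{proof}

\section{Application to minimizers}\label{sec:min}

\begin{definition}
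A function $u\in V^{s,f}(\Omega|\Rd)$ is a \emph{local minimizer} of \eqref{I} if $\I_f(u)\le\I_f(v)$ for all measurable $v$ with $v=u$ a.e.\ outside $\Omega$.
\end{definition}

A local minimizer in $\Omega$ is also one in every open subset. Only competitors $v\le u$ and $v\ge u$ are used below.

\begin{theorem}\label{thm:cacc}
Let $u\in V^{s,f}(\Omega|\Rd)$ and $\kappa\ge0$. Assume that $\I_f(u)\le\I_f(v)+\kappa\int_\Omega(u-v)\,dx$ for all $v\le u$ with $v=u$ outside $\Omega$. Then $u\in G_+(\Omega;4\Lambda^2,\kappa)$.
\end{theorem}

\begin{proof}
Let $B,\psi,w,A$ be as in Definition \ref{def:DG}. Extend $w$ by zero and put $v=u-w$. Consider a pair $(x,y)$ with $a=Dw(x,y)>0$, and write $z=Du(x,y)$. Then $x\in A$, $v(x)=\psi(x)$ and
\begin{equation}\label{pt}
f(|Du|)-f(|Dv|)=\int_{z-a}^z\big(g(\tau)-g(-\tau)\big)\,d\tau .
\end{equation}

Suppose first that $y\in B$. Then $v(y)\le\psi(y)$, so $z-a\ge-b$ with $b=|D\psi(x,y)|$. Hence \eqref{pt} is at least
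\[
\frac a2\,g\Big(z-\frac a2\Big)-f(b)\ge\frac a2\,g\Big(\frac{z-b}2\Big)-f(b)=\frac a2\,g\Big(\frac{|z|-b}2\Big)-f(b).
\]
In the last step we used that $|z|\le b$ if $z<0$.

If $y\notin B$, then \eqref{pt} is at least $a\,g(z-a)-a\,g(a-z)$, and $z-a=(\psi(x)-u(y))/|x-y|^s$.

Pairs with $Dw<0$ are symmetric to these, and $Du=Dv$ where $Dw=0$. Integrating against $k\,d\mu$ and using $\I_f(u)<\infty$, we obtain \eqref{DG}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By rescaling we may assume $B_R(x_0)=B_1$. By Theorem \ref{thm:cacc}, $u\in G(\Omega;4\Lambda^2)$. Let $\I$ denote the functional \eqref{I} on $B_1$.

(i) Suppose that $T(u;0,1)\le2^{d+1}g(L_1)$ for some $L_1>0$. We show that \eqref{apriori} holds for $u$. Let $\kappa=g(L_1)$ and $u^n=\min\{u,n\}$. Let $u_n$ minimize
\[
\I(v)+\kappa\int_{B_1}(u^n-v)\,dx
\]
among all $v\le u^n$ with $v=u^n$ outside $B_1$. The infimum is at most $\I(u^n)\le\I(u)$. So minimizing sequences are bounded in $W^{s^2,1}(B_1)$, and $u_n$ exists by compactness and Fatou's lemma.

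By Theorem \ref{thm:cacc}, $u_n\in G_+(B_1;4\Lambda^2,\kappa)$. Moreover, $u_n\le n$ and $T(u_n;0,1)\le T(u;0,1)$. Hence $u_n$ satisfies \eqref{apriori}, with $K=2^{d+1}+1$.

A subsequence of $(u_n)$ converges a.e.\ and in $L^1(B_1)$ to some $\bar u\le u$ with $\bar u=u$ outside $B_1$. Fatou's lemma and the minimality of $u$ give
\[
\I(\bar u)+\kappa\int_{B_1}(u-\bar u)\,dx\le\I(u)\le\I(\bar u).
\]
Therefore $\bar u=u$ and $\I(u_n)\to\I(u)$. By Scheff\'e's lemma, $\Phi_{W^{s,f}(B_1)}(u_n)\to\Phi_{W^{s,f}(B_1)}(u)$. So \eqref{apriori} passes to the limit.

Applying this to $\pm u$ and using (T3), we get \eqref{bd}. Even if the tail in \eqref{bd} is infinite, Lemma \ref{lem:force} with $h=\lambda/2$ shows that $T(\pm u-\lambda;0,1)\le g(1)$ for large $\lambda$. The above applies to the minimizers $\pm u-\lambda$. Hence $u\in L^\infty_{\rm loc}(\Omega)$ in all cases.

(ii), (iii) Apply Theorem \ref{thm:osc}(a) and (b) on small balls around each point of $\Omega$.

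For the last two parts, note that $(|u|+2S)/(|y|-\frac12)^s\le\max\{4|u|/|y|^s,8S\}$ for $|y|\ge1$. Thus
\begin{equation}\label{Gam}
\Gamma\le Cg(t)\quad\text{for all }t>\Tail(4u;0,1)+8S .
\end{equation}

(iv) By Lemma \ref{lem:g}(a) and (ii), $u$ is continuous on $\overline{B_1}$. By \eqref{Gam}, $\Gamma<\infty$. Since \eqref{del} fails, $g$ is unbounded and $\limsup_{t\to\infty}g(bt)/g(t)=\infty$ for every $b>1$. So some $t$ satisfies \eqref{jump}, and Theorem \ref{thm:Cs} applies. (For $f(t)=t^p$ with $p\ge p_0(d,s,\Lambda)$, every large $t$ satisfies \eqref{jump}.)

(v) By \eqref{Gam} and \eqref{nab}, Theorem \ref{thm:osc}(c) applies with $t_0=C(\Tail(4u;0,1)+S)$, where $C$ also depends on $\ell_0$. Young's inequality then gives \eqref{hol}.
\end{proof}

\section{Application to weak solutions}\label{sec:weak}

\begin{definition}
A measurable function $u$ is a \emph{weak solution} to \eqref{eq} if $|Du|\,g(|Du|)$ is $\mu$-integrable over $(\Omega^c\times\Omega^c)^c$ and
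\begin{equation}\label{weak}
\iint h(x,y,Du)\,D\varphi\,d\mu=0
\end{equation}
for every $\varphi\in V^{s,f}(\Omega|\Rd)$ that vanishes outside a ball contained in $\Omega$.
\end{definition}

The integral in \eqref{weak} converges because $g(a)b\le ag(a)+f(b)$ for $a,b\ge0$. Under the upper bound in \eqref{pq}, the integrability condition just says that $u\in V^{s,f}(\Omega|\Rd)$.

\begin{proof}[Proof of Theorem \ref{thm:weak}]
By \eqref{h}, $h(x,y,Du)=k_0(x,y)\sign(Du)g(|Du|)$ for a measurable function $k_0$ with values in $[\Lambda^{-1},\Lambda]$. The product $\sign(Du)g(|Du|)D\varphi$ is symmetric in $(x,y)$. So in \eqref{weak} we may replace $k_0$ by its symmetrization $k$, which satisfies \eqref{k}.

Let $B\subset\Omega$ be a ball, and let $v\in V^{s,f}(B|\Rd)$ agree with $u$ outside $B$. By convexity, $\varphi=(v-u)/2$ is admissible in \eqref{weak}, and
\begin{equation}\label{subgr}
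f(|Dv|)\ge f(|Du|)+\sign(Du)\,g(|Du|)\,D(v-u).
\end{equation}
Integration against $k\,d\mu$ shows that $u$ is a local minimizer of \eqref{I} in $B$. Now Theorem \ref{thm:main} applies in every such ball.
\end{proof}

\section{Counterexamples}\label{sec:ex}

In this section $\Omega=B_1$, and constants may depend on $d$, $s$, $f$ and $\eps$. The following construction gives a lower bound of the same form as \eqref{wiener}.

\begin{proposition}\label{prop:ex}
Assume \eqref{del} and let $\eps\in(0,1)$. Then there are $\Lambda$, a kernel $k$ satisfying \eqref{k}, and a bounded local minimizer $u(x)=\sign(x_1)U(|x_1|)$ of \eqref{I} such that
\begin{equation}\label{lower}
U(r)\ge c\exp\big(-CJ_\eps(1,3r^{-s})\big)\quad\text{for }0<r<1 .
\end{equation}
\end{proposition}

\begin{proof}
We first fix the profile $U$ and then adapt the kernel to it. We repeatedly use that, by \eqref{del}, $g$ is doubling on $[t_*,\infty)$ for every $t_*>0$.

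\emph{Step 1: the profile.} For $\xi\ge0$ and a constant $A\ge1$, let
\[
\zeta_0(\xi)=e^{-\xi}\max\{1,\chi_\eps(e^\xi)\}\le1,\qquad\zeta(\xi)=A\int_\xi^\infty e^{\xi-\xi'}\zeta_0(\xi')\,d\xi' .
\]
Since $e^\xi\zeta_0$ is nondecreasing, $A\zeta_0/2\le\zeta\le A$. From $\zeta'=\zeta-A\zeta_0$ we get $|\zeta'|\le\zeta$ and $\int_0^\xi\zeta\le2A+AJ_\eps(1,e^\xi)$.

Define an increasing function $U=U(r)$ on $(0,3]$ parametrically by
\[
U=3^s\exp\Big(-\int_0^\xi\zeta\Big),\qquad r^s=Ue^{-\xi},
\]
and put $U(r)=U(3)$ for $r>3$. On $(0,3]$ the function $t(r)=U(r)/r^s=e^\xi$ is decreasing, with $1\le t(r)\le3r^{-s}$. This gives \eqref{lower}. Differentiation shows that
\begin{equation}\label{U1}
r^{1-s}U'(r)=\frac{s\zeta}{1+\zeta}\,t(r),\qquad|(\log U')'(r)|\le\frac Cr\qquad\text{on }(0,3).
\end{equation}
Put $G(r)=g(t(r))$ and $P(r)=r^{-s}G(r)$. By \eqref{U1}, $r^{1-s}U'(r)\ge\frac s4\max\{1,\chi_\eps(t(r))\}$. Hence
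\begin{equation}\label{U2}
r^{1-s}U'(r)\ge c,\qquad g(r^{1-s}U'(r))\ge cG(r).
\end{equation}
For $r'<r\le3$ we have $\log(r/r')\ge\log(t(r')/t(r))+\frac A2J_\eps(t(r),t(r'))$. Apply Lemma \ref{lem:g}(b) with $\theta=(1-s)/2$ and fix $A$ large. We obtain
\begin{equation}\label{U3}
P(r')\le C(r/r')^\gamma P(r)\quad\text{for }r'<r\le3,\qquad\gamma=s+\theta<1 .
\end{equation}
In particular, $P\in L^1(0,1)$.

\emph{Step 2: estimates in one dimension.} In Steps 2 and 3, $x$ and $y$ are real numbers. Extend $U$ to an odd function. Let $\tilde g=g$ if $d=1$, and otherwise
\[
\tilde g(t)=\int_{\R^{d-1}}g\big(t(1+|z|^2)^{-s/2}\big)(1+|z|^2)^{-(d+s)/2}\,dz .
\]
Then $\tilde g$ is nondecreasing and $cg(t/2)\le\tilde g(t)\le Cg(t)$. Put
\[
\phi(x,y)=\sign(x-y)\,\tilde g\left(\frac{|U(x)-U(y)|}{|x-y|^s}\right)\frac1{|x-y|^{1+s}} .
\]
Let $0<x<1$. For all $y\in\R$ we have
\begin{equation}\label{U4}
|U(x)-U(y)|\le Ct(x)|x-y|^s .
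\end{equation}
For $|y-x|\le x/2$ this follows from \eqref{U1}. For the other $y$ it follows from $|U(y)|\le t(x)\max\{x,|y|\}^s$. Consequently,
\begin{equation}\label{phi1}
\int_{|y-x|>x/2}|\phi(x,y)|\,dy\le CP(x),\qquad|\phi(x,y)|\ge c\frac{P(x)}x\ \text{ for }y\in(-2x,-x)\cup(2x,3x).
\end{equation}
For the lower bound we used $|U(x)-U(y)|\ge U(x)$ on the first interval, and \eqref{U1} and \eqref{U2} on the second. We also claim that
\begin{equation}\label{phi2}
\int_0^{x/2}|\phi(x,x-h)+\phi(x,x+h)|\,dh\le CP(x).
\end{equation}
Let $n\ge1$ and $2^{-n-1}x<h\le2^{-n}x$. Put $v=U'(x)h^{1-s}\le t(x)$. By \eqref{U1}, both quotients $|U(x\pm h)-U(x)|/h^s$ lie between $e^{-\epsilon_n}v$ and $e^{\epsilon_n}v$, where $\epsilon_n=C2^{-n}$. Since $\tilde g$ is nonnegative and nondecreasing,
\[
\int_0^{t(x)}\big(\tilde g(e^{\epsilon_n}v)-\tilde g(e^{-\epsilon_n}v)\big)\frac{dv}v\le2\epsilon_n\,\tilde g(e^{\epsilon_n}t(x))\le C2^{-n}G(x).
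\]
As $dh/h=dv/((1-s)v)$, this range of $h$ contributes at most $C2^{-n(1-s)}P(x)$. Summing over $n$ proves \eqref{phi2}.

\emph{Step 3: the kernel.} Let $K_0(x,y)=N$ if $xy<0$ and $K_0(x,y)=1$ otherwise. By \eqref{phi1} and \eqref{phi2}, for large $N$,
\[
0\le E_0(x):=\mathrm{p.v.}\int_\R K_0(x,y)\phi(x,y)\,dy\le CP(x),\qquad0<x<1 .
\]
Define $(\mathsf Sm)(x)=\int_{x/3}^{x/2}m(z)\,dz/z$. The operator $\mathsf S$ preserves positivity and multiplies $x^{-\gamma}$ by $\int_2^3v^{\gamma-1}dv<1$. By \eqref{U3}, the series $m=\sum_{n\ge0}\mathsf S^nE_0$ converges on $(0,1)$, and $0\le m\le CP$. It satisfies $m=E_0+\mathsf Sm$. Set
\[
K(x,y)=1+\frac{m(x)}{x|\phi(x,y)|}\quad\text{for }0<x<1,\ 2x<y<3x .
\]
Extend this by $K(x,y)=K(y,x)=K(-x,-y)$, and let $K=K_0$ elsewhere. By \eqref{phi1}, $1\le K\le C$. For $0<x<1$,
\[
\mathrm{p.v.}\int_\R K(x,y)\phi(x,y)\,dy=E_0(x)-m(x)+\mathsf Sm(x)=0,
\]
and by symmetry the integral also vanishes for $-1<x<0$. Moreover, $K=1$ for $|y-x|\le|x|/2$. So by \eqref{phi1} and \eqref{phi2}, the truncated integrals $E^\eta(x)=\int_{|y-x|>\eta}K\phi\,dy$ satisfy $|E^\eta(x)|\le CP(|x|)$. Hence $E^\eta\to0$ in $L^1(-1,1)$ as $\eta\to0$.

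\emph{Step 4: minimality.} Let $k(x,y)=K(x_1,y_1)$ and $u(x)=U(x_1)$ on $\Rd$. For $x\in B_1$ we have $|u(x)-u(y)|\le C\min\{1,|x-y|/|x_1|\}$, and \eqref{U4} gives $g(|Du|)\le CG(|x_1|)$. Since $f(t)\le tg(t)$, it follows that $\I_f(u)\le C\int_{B_1}P(|x_1|)\,dx<\infty$.

Let $v=u$ outside $B_1$. Truncation does not increase the energy, so we may assume that $v$ is bounded. Let $\I^\eta$ be the part of $\I_f$ coming from the pairs with $|x_1-y_1|>\eta$. Integrating \eqref{subgr} over these pairs gives
\[
\I_f(v)\ge\I^\eta(v)\ge\I^\eta(u)+2(1-s)\int_{B_1}(v-u)(x)\,E^\eta(x_1)\,dx .
\]
Letting $\eta\to0$, we conclude that $\I_f(v)\ge\I_f(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) By Lemma \ref{lem:g}(a), Proposition \ref{prop:ex} applies. Choose $\eps$ with $J_\eps(1,\infty)<\infty$. Then \eqref{lower} gives $\inf_{0<r<1}U(r)>0$.

(ii) Take $\eps=1/2$. By \eqref{lower} and Lemma \ref{lem:g}(c), $U(r)\ge c\,g(3r^{-s})^{-C}$. Since \eqref{P} fails and $g(t)\le f(2t)/t$, we have $\liminf_{t\to\infty}\log g(t)/\log t=0$. Hence $\limsup_{r\to0}U(r)/r^\alpha=\infty$ for every $\alpha>0$.

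(iii) Let $k(x,y)=1$ if $x_1y_1<0$ and $k(x,y)=\Lambda$ otherwise, where $\Lambda=1$ is allowed if $d\ge2$. Since \eqref{nab} fails, for each $n\ge2$ there is $t>0$ with $g(n^{2n}t)<2g(t)$. By the pigeonhole principle, there is $\lambda_n>0$ with $g(n\lambda_n)\le2^{1/n}g(\lambda_n/n)$. The functions $f_n(t)=f(\lambda_nt)/(\lambda_ng(\lambda_n))$ therefore satisfy
\begin{equation}\label{fn}
f_n(t)\ge2^{-1/n}(t-1/n)\ \text{ for }t\ge0,\qquad f_n(t)\le2^{1/n}t\ \text{ for }0\le t\le n .
\end{equation}

Let $\I_1$ be the functional \eqref{I} with $f(t)=t$. Put $u_\infty=\sign(x_1)$ and $\varphi_n=\max\{-1,\min\{1,nx_1/2\}\}$. Then $|D\varphi_n|\le n$ and $|\varphi_n(x)-\varphi_n(y)|\le C\min\{1,|x-y|/|x_1|\}$. By \eqref{fn} and dominated convergence, $\limsup_n\I_{f_n}(\varphi_n)\le\I_1(u_\infty)<\infty$.

By truncation, compactness and Fatou's lemma, $\I_{f_n}$ has a local minimizer $v_n$ with $v_n=\varphi_n$ outside $B_1$ and $|v_n|\le1$. Then $u_n=\lambda_nv_n$ is a local minimizer of $\I_f$, and $\|u_n\|_{L^\infty(\Rd)}=\lambda_n$. By \eqref{fn}, a subsequence of $(v_n)$ converges a.e.\ to a function $v$ with $|v|\le1$, $v=u_\infty$ outside $B_1$, and $\I_1(v)\le\I_1(u_\infty)$.

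It remains to show that $v=u_\infty$. Let $e(x,y)=\sign(x_1-y_1)$. By symmetry, $\int_{|x-y|>\eta}e(x,y)|x-y|^{-d-s}dy=0$ for all $\eta>0$. Hence $\iint e\,D(v-u_\infty)\,d\mu=0$. Since $k|Du_\infty|=e\,Du_\infty$, we get
\[
\iint_{(B_1^c\times B_1^c)^c}\big(k|Dv|-e\,Dv\big)\,d\mu=\I_1(v)-\I_1(u_\infty)\le0 .
\]
The integrand is nonnegative, so it vanishes a.e. If $\Lambda>1$, then $v$ is constant on each side of $\{x_1=0\}$, and so $v=u_\infty$. If $d\ge2$, a.e.\ $x\in B_1$ with $x_1>0$ can be compared with points $y\notin B_1$ with $0<y_1<x_1$. This gives $v(x)\ge v(y)=1$. The other side is symmetric, and again $v=u_\infty$.
\end{proof}

\end{document}
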